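\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Homological connectivity of random hypergraphs\\ without counting cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cooley, Haxell, Kang and Spr\"ussel determined the exact step at which the
$2$-complex generated by the random $3$-uniform hypergraph process becomes
homologically connected. We give a short, self-contained proof of their
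theorem. The enumeration of cocycles used in earlier proofs is replaced by a
correction rule that applies to all cocycles at once, after which it is enough
to exclude one kind of configuration on four vertices.
\end{abstract}

\section{Introduction}

The random graph $G(n,p)$ becomes connected near
$p=\frac{\log n}{n}$~\cite{ER}, and in the random graph process this happens
at the step that removes the last isolated vertex~\cite{BT}. Linial and
Meshulam~\cite{LM} began the study of the corresponding question in dimension
two. Their complex has all pairs as edges and a random set of triples as faces,
and its first homology group over $\FF_2$ vanishes from about
$p=\frac{2\log n}{n}$ onwards.

Cooley, Haxell, Kang and Spr\"ussel~\cite{CHKS} considered the complex in which
a pair is an edge only if it lies in a face. Here a new face can create
homology as well as destroy it. They proved that there is still just one
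transition, at about half the Linial--Meshulam threshold, and they identified
its hitting time. The purpose of this paper is to give a simpler proof of that
result.

The proof in~\cite{CHKS} takes a non-trivial cocycle of smallest support and
bounds the number of possible supports of each size. Small supports are counted
directly, and large ones by a breadth-first search combined with an
isoperimetric inequality quoted from~\cite{LM}. The later generalisations by
Cooley, Del Giudice, Kang and Spr\"ussel~\cite{CDKS1,CDKS2} follow the same
scheme. Our proof uses neither minimal supports nor an isoperimetric inequality,
and contains no sum over support sizes. Its tools are dimension counting and
the inequalities of Markov and Chebyshev.

\subsection{Definitions and model}

Give each triple of $[n]=\{1,\dots,n\}$ an independent \emph{birth time},
uniform in $[0,1]$. The complex $\cH_p$ has vertex set $[n]$, its \emph{faces}
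are the triples born by time $p$, and its \emph{edges} are the pairs contained
in faces. Its vertices and edges make up the \emph{shadow graph}. For an integer
$m$, we write $\cH_m$ for the complex generated by the first $m$ triples to be
born. Thus $\cH_p$ is generated by the binomial random $3$-uniform hypergraph,
and $(\cH_m)$ by the random hypergraph process.

By a \emph{cocycle} of a complex on $[n]$ we mean a function
$f\colon\binom{[n]}{2}\to\FF_2$ such that
\[
f(xy)+f(xz)+f(yz)=0\qquad\text{for every face }xyz.
\]
For convenience $f$ is defined on all pairs; its values on non-edges are
unconstrained. For any $g\colon[n]\to\FF_2$, the function
$\delta g(xy):=g(x)+g(y)$ is a cocycle, and we call $f$ and $f+\delta g$
\emph{equivalent}.

\begin{definition}
A complex is \emph{homologically connected}, or \emph{hom-connected}, if its
reduced homology groups over $\FF_2$ vanish in dimensions $0$ and $1$. By the
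duality between homology and cohomology over a field, this says that the shadow
graph is connected and that every cocycle is equivalent to one which vanishes
on all edges.
\end{definition}

\subsection{Main results}

An event holds \emph{with high probability} (\emph{whp}) if its probability
tends to $1$ as $n\to\infty$. Both of the following theorems are due to Cooley,
Haxell, Kang and Spr\"ussel~\cite{CHKS}.

\begin{thm}\label{thm:threshold}
Let $\omega=\omega(n)\to\infty$ and
$p_\pm:=\frac{\log n+\frac12\log\log n\pm\omega}{n}$. Then whp $\cH_{p_-}$ is
not hom-connected and $\cH_{p_+}$ is hom-connected.
\end{thm}

The hitting time is governed by the following obstruction.

\begin{definition}
A \emph{copy of $M$} consists of a face $abc$ which is the only face containing
$ab$ or $ac$, together with a path from $a$ to $b$ in the shadow graph that
avoids these two edges.
\end{definition}

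A complex with a copy of $M$ is not hom-connected. Indeed, the indicator
function of $\{ab,ac\}$ is a cocycle which sums to $1$ around the cycle formed
by $ab$ and the path, and so does every equivalent cocycle.

\begin{thm}\label{thm:hitting}
Let $m_M$ be the least integer such that $\cH_m$ has no copy of $M$ for any
$m\ge m_M$. Then whp $\cH_m$ is hom-connected for all $m\ge m_M$ and for no
$m<m_M$. Moreover,
\[
m_M=\frac{n^2}{6}\left(\log n+\frac12\log\log n+O(1)\right).
\]
\end{thm}

As in~\cite{CHKS}, the term $O(1)$ is bounded in probability: for every
$\omega\to\infty$, whp its absolute value is at most $\omega$. We write $p_M$
for the birth time of the $m_M$-th face.

\subsection{Paper overview and proof methods}

The main construction is in Section~\ref{sec:anchor}. Long before the
threshold, we assign to each vertex $x$ a set $C_x$ of at least $0.9n$
vertices. These sets do not depend on any cocycle, yet every cocycle is
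equivalent to one for which $f(xz)$ takes a single value $g(x)$ on $z\in C_x$.
Any face $xyz$ with $z\in C_x\cap C_y$ then forces $f(xy)=g(x)+g(y)$. The pairs
that lie in no such face are so rare that they cannot support anything except
copies of $M$. This gives the supercritical case, for all times $p\ge p_M$
together (Section~\ref{sec:super}).

Section~\ref{sec:minimal} locates $p_M$, and Section~\ref{sec:sub} treats the
subcritical case. There a second dimension count removes the need to determine
when the shadow graph becomes connected.

The work closest in method is that of {\L}uczak and Peled~\cite{LP} on integral
homology in the Linial--Meshulam model. Two ingredients of
Section~\ref{sec:anchor} appear there: a rank bound showing that most triangles
soon become null-homologous, which goes back to Hoffman, Kahle and
Paquette~\cite{HKP}, and the use of large components in vertex links.
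{\L}uczak and Peled go on to take union bounds over sets of bad edges of every
size. We avoid this by fixing the sets $C_x$ before most faces are exposed.
Our proof of the rank bound is the standard argument for sampling lemmas
(see~\cite{Karger,GW}), and normalising a cochain at one vertex is also a
standard device (see~\cite{MW}). The moment calculations for isolated vertices
and for the relaxed obstruction $M'$ are adapted from~\cite{CHKS} and are given
in full.

\section{Preliminaries}

\subsection{Intuition: Why should four vertices suffice?}

Suppose that $f$ is a cocycle with $f(e)=1$ for some edge $e$. Every face on
$e$ has a second edge of value $1$. Either these two edges lie in no other face,
as in $M$, or we find two adjacent faces containing three edges of value $1$.
For $p$ of order $\frac{\log n}{n}$ there are only about $n^4p^2=n^{2+o(1)}$
pairs of adjacent faces. So it should be enough to confine all cocycles to one
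random set, in which three given pairs lie with probability well below $n^{-2}$.
We will achieve $n^{-2.4+o(1)}$.

\subsection{Basic facts and notation}

Throughout, $n$ is sufficiently large. Put $w:=\frac14\log\log n$ and
\[
p_0:=\frac{\log n}{n^2},\quad
p_1:=\frac{w}{2n},\quad
p_2:=\frac{w}{n},\quad
p_3:=\frac{\log n+\frac14\log w}{n},\quad
p_4:=\frac{3\log n}{n}.
\]
We will show that whp $p_-<p_M\le p_+$. This statement becomes stronger as
$\omega$ decreases, so we assume that $\omega\le w$. Then
$p_0<p_1<p_2<p_3<p_-<p_+<p_4$.

\begin{claim}\label{claim:sprinkle}
Let $s<t$, condition on $\cH_s$, and let $\cT$ be a family of triples
determined by $\cH_s$. Then the probability that no member of $\cT$ is a face
of $\cH_t$ is at most $e^{-(t-s)|\cT|}$. This remains true if we also condition
on the birth times of some fixed triples outside $\cT$.
\end{claim}

\begin{proof}
If a member of $\cT$ is a face of $\cH_s$, the probability is $0$. Otherwise
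their birth times are independent and uniform in $(s,1]$, and
$\frac{1-t}{1-s}\le e^{-(t-s)}$.
\end{proof}

\section{Anchor sets}\label{sec:anchor}

We first find one dense set of pairs on which every cocycle can be made to
vanish.

\begin{lem}\label{lem:dense}
There is a set $G$ of pairs, determined by $\cH_{p_1}$, such that
\begin{enumerate}
\item\label{dense:zero} for all $p\ge p_1$, every cocycle of $\cH_p$ is
equivalent to one that vanishes on $G$;
\item\label{dense:size} whp at most $n^2/1000$ pairs lie outside $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The \emph{boundary} of a triple $T$ is the indicator vector of its three pairs
in $\FF_2^{\binom n2}$. Call $T$ \emph{spanned} if its boundary is a linear
combination of boundaries of faces of $\cH_{p_1}$ other than $T$. Fix a vertex
$v$, and let $G$ consist of all pairs containing $v$ and all pairs $yz$ for
which $vyz$ is spanned.

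Let $f$ be a cocycle of $\cH_p$, where $p\ge p_1$. By adding $\delta h$, where
$h(v)=0$ and $h(y)=f(vy)$ for $y\ne v$, we may assume that $f$ vanishes on all
pairs containing $v$. Since $f$ sums to $0$ over each face, it sums to $0$ over
each spanned triple $vyz$, and so $f(yz)=0$. This proves~\ref{dense:zero}.

The event that $T$ is not spanned is independent of the birth time of $T$, and
by symmetry its probability $q$ does not depend on $T$. The faces of
$\cH_{p_1}$ that are not spanned have linearly independent boundaries, so there
are at most $\binom n2$ of them. Taking expectations,
\[
\binom n3p_1q\le\binom n2,\qquad\text{and hence}\qquad q=O(1/w)=o(1).
\]
The expected number of pairs outside $G$ is therefore $o(n^2)$, and Markov's
inequality gives~\ref{dense:size}.
\end{proof}

\begin{definition}
For a vertex $x$, let $L_x$ be the graph on $[n]\setminus\{x\}$ in which $y$
and $z$ are adjacent if $yz\in G$ and $xyz$ is a face of $\cH_{p_2}$. The
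\emph{anchor set} $C_x$ is the vertex set of a largest component of $L_x$, with
ties broken by a fixed rule.
\end{definition}

The anchor sets are determined by $\cH_{p_2}$. Let $\cE$ be the event that
$|C_x|\ge0.9n$ for all $x$. On this event, $|C_x\cap C_y|\ge0.8n$ for all $x$
and $y$.

\begin{lem}\label{lem:anchor}
The event $\cE$ holds whp.
\end{lem}

\begin{proof}
Condition on $\cH_{p_1}$, and assume that at most $n^2/1000$ pairs lie outside
$G$. If $|C_x|<0.9n$, then $[n]\setminus\{x\}$ splits into two sets $A,B$ of
size at least $n/20$ with no edge of $L_x$ between them. To see this, take
$A=C_x$ if $|C_x|\ge n/20$, and otherwise take a union of components with
between $n/20$ and $n/10$ vertices.

For fixed $x,A,B$, at least $n^2/400-n^2/1000\ge n^2/1000$ pairs $yz\in G$ join
$A$ to $B$, and none of the corresponding triples $xyz$ may be a face of
$\cH_{p_2}$. By Claim~\ref{claim:sprinkle} and a union bound, $\cE$ fails with
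probability at most
\[
n2^ne^{-(p_2-p_1)n^2/1000}=n2^ne^{-wn/2000}=o(1).\qedhere
\]
\end{proof}

\section{Minimal obstructions}\label{sec:minimal}

A \emph{rooted triple} is a triple $abc$ with a distinguished vertex $a$. Its
\emph{root pairs} are $ab$ and $ac$, and its \emph{rivals} are the $2n-6$ other
triples containing a root pair. Following~\cite{CHKS}, we call it a \emph{copy
of $M'$} if it is a face and none of its rivals is. Every copy of $M$ gives a
copy of $M'$, and from time $p_2$ onwards the converse also holds.

\begin{lem}\label{lem:paths}
On the event $\cE$, for all $p\ge p_2$ the shadow graph of $\cH_p$ is connected
and every copy of $M'$ extends to a copy of $M$.
\end{lem}

\begin{proof}
Each $z\in C_x$ lies in an edge of $L_x$, so $xz$ is an edge of $\cH_p$. Any
two vertices $a,b$ thus have at least $0.8n$ common neighbours. A common
neighbour $z\ne c$ gives a path $azb$ avoiding $ab$ and $ac$.
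\end{proof}

One calculation supplies all the obstructions we need. For $s\le t$, let
$X(s,t)$ be the number of rooted triples that are copies of $M'$ throughout
$[s,t]$, that is, which are born by time $s$ and have no rival born by time $t$.

\begin{lem}\label{lem:moment}
Let $0<s\le t\le p_4$. Then $\mu:=\EE X(s,t)\sim\frac12n^3se^{-2nt}$. If
$\mu\to\infty$, then whp $X(s,t)\ge\mu/2$.
\end{lem}

\begin{proof}
We have $\mu=3\binom n3s(1-t)^{2n-6}$, which gives the first statement because
$nt^2\to0$.

Pairs of rooted triples on the same three vertices contribute at most $3\mu$ to
the second moment. Two other rooted triples can both be counted only if neither
is a rival of the other, and then their four root pairs are distinct. A common
rival is the union of one root pair from each, so there are at most four common
rivals. Both are therefore counted with probability at most
$s^2(1-t)^{2(2n-6)-4}$. Hence
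\[
\EE\big(X(s,t)^2\big)\le3\mu+(1-t)^{-4}\mu^2=(1+o(1))\mu^2,
\]
and Chebyshev's inequality applies.
\end{proof}

\begin{lem}\label{lem:late}
Whp every copy of $M'$ that is present at a time $p\ge p_3$ is present
throughout $[p_3,p]$.
\end{lem}

\begin{proof}
A counterexample is a rooted triple born after time $p_3$ but before all its
rivals. The expected number of these is
\[
3\binom n3\int_{p_3}^1(1-u)^{2n-6}\,du=O\big(n^2e^{-2np_3}\big)
=O\big(w^{-1/2}\big)=o(1).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:location}
Whp $p_-<p_M\le p_+$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:moment}, $\EE X(p_\pm,p_\pm)\sim\frac12e^{\mp2\omega}$. So whp
there is a copy of $M'$ at time $p_-$, and it extends to a copy of $M$ by
Lemmas~\ref{lem:anchor} and~\ref{lem:paths}. By Markov's inequality, whp there
is no copy of $M'$ at time $p_+$, and by Lemma~\ref{lem:late} there is none
later.
\end{proof}

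\section{The subcritical case}\label{sec:sub}

\begin{lem}\label{lem:sub}
Whp there is no $p<p_M$ for which $\cH_p$ is hom-connected.
\end{lem}

\begin{proof}
\emph{Times $p\le p_0$.} A vertex is isolated in $\cH_{p_0}$ with probability
$\pi=(1-p_0)^{\binom{n-1}2}\sim n^{-1/2}$, and two vertices are both isolated
with probability $\pi^2(1-p_0)^{-(n-2)}\sim\pi^2$. By Chebyshev's inequality,
whp some vertex is isolated at time $p_0$, and hence at all earlier times.

\emph{Times $p_0\le p\le p_2$.} We have
$\EE X(p_0,p_2)\sim\frac12n\sqrt{\log n}$. By Lemma~\ref{lem:moment}, whp
$X(p_0,p_2)\ge3n$, so there are $n$ copies of $M'$ on different faces which last
throughout this interval. For each of them, the indicator function of its root
pairs is a cocycle. These $n$ cocycles are supported on disjoint sets of edges,
so they are linearly independent as functions on the edges. The functions
$\delta g$ form a space of dimension at most $n-1$. Thus one of the $n$ cocycles
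does not agree on the edges with any $\delta g$.

\emph{Times $p_2\le p<p_M$.} We have
$\EE X(p_2,p_3)\sim\frac12\sqrt w\to\infty$, so whp some copy of $M'$ lasts
throughout $[p_2,p_3]$. By Lemma~\ref{lem:late}, whp a copy that is present just
before $p_M$ lasts throughout $[p_3,p_M)$. By Lemmas~\ref{lem:anchor}
and~\ref{lem:paths}, whp both extend to copies of $M$ at all these times.
\end{proof}

\section{The supercritical case}\label{sec:super}

\begin{definition}
A pair $xy$ is \emph{anchored} at time $p$ if $\cH_p$ has a face $xyz$ with
$z\in C_x\cap C_y$. Otherwise it is \emph{loose} at time $p$.
\end{definition}

An anchored pair stays anchored. The next lemma is the correction rule, and it
is deterministic.

\begin{lem}\label{lem:correct}
For all $p\ge p_2$, every cocycle of $\cH_p$ is equivalent to one that vanishes
on all pairs anchored at time $p$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dense}\ref{dense:zero} we may assume that the cocycle $f$
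vanishes on $G$. If $yz$ is an edge of $L_x$, then $xyz$ is a face and
$f(yz)=0$, so $f(xy)=f(xz)$. As $C_x$ is connected in $L_x$, there is a value
$g(x)$ such that $f(xz)=g(x)$ for all $z\in C_x$. Now if $xyz$ is a face with
$z\in C_x\cap C_y$, then
\[
f(xy)=f(xz)+f(yz)=g(x)+g(y).
\]
So $f+\delta g$ vanishes on every anchored pair.
\end{proof}

\begin{lem}\label{lem:loose}
Whp
\begin{enumerate}
\item\label{loose:none} no pair is loose at time $p_4$;
\item\label{loose:four} no set of four vertices contains two faces of
$\cH_{p_4}$ and three pairs that are loose at time $p_3$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:anchor}, it suffices to bound the probability that $\cE$
holds and one of the statements fails. Given any $\cH_{p_2}$ satisfying $\cE$,
Claim~\ref{claim:sprinkle} shows that a fixed pair is loose at time $p_4$ with
probability at most $e^{-0.8n(p_4-p_2)}=n^{-2.4+o(1)}$. A union bound over the
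pairs gives~\ref{loose:none}.

For~\ref{loose:four}, fix a set $S$ of four vertices, two triples
$T_1,T_2\subset S$, and three pairs in $S$. Condition on $\cH_{p_2}$, assumed to
satisfy $\cE$, and on the birth times of $T_1$ and $T_2$. Let $\cT$ consist of
the triples $xyz$ in which $xy$ is one of the three pairs and
$z\in(C_x\cap C_y)\setminus S$. Such a triple meets $S$ exactly in $xy$, so
$|\cT|\ge3(0.8n-4)$ and $T_1,T_2\notin\cT$. If the three pairs are loose at time
$p_3$, then no member of $\cT$ is a face of $\cH_{p_3}$. By
Claim~\ref{claim:sprinkle}, this has conditional probability at most
\[
e^{-(2.4n-12)(p_3-p_2)}=n^{-2.4+o(1)}.
\]
The triples $T_1,T_2$ are both born by time $p_4$ with probability $p_4^2$, and
there were $O(n^4)$ choices at the outset. So the probability that $\cE$ holds
and~\ref{loose:four} fails is at most
\[
O(n^4)\cdot p_4^2\cdot n^{-2.4+o(1)}=n^{-0.4+o(1)}.\qedhere
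\]
\end{proof}

\begin{lem}\label{lem:super}
Whp $\cH_p$ is hom-connected for all $p\ge p_M$.
\end{lem}

\begin{proof}
Assume $\cE$ and the conclusions of Corollary~\ref{cor:location} and
Lemma~\ref{lem:loose}. Let $p\ge p_M$, so that $p>p_3$. By
Lemma~\ref{lem:paths}, the shadow graph of $\cH_p$ is connected and there is no
copy of $M'$. By Lemma~\ref{lem:correct}, it remains to show that a cocycle $f$
which vanishes on the pairs anchored at time $p$ vanishes on all edges.

Suppose that $f(e_1)\ne0$ for an edge $e_1$. Then $e_1$ is loose at time $p$, so
$p<p_4$ by Lemma~\ref{lem:loose}\ref{loose:none}. Take a face $T_1$ containing
$e_1$. It has a second edge $e_2$ with $f(e_2)\ne0$. Since there is no copy of
$M'$, one of these two edges, say $e_2$, lies in another face $T_2$. This face
has an edge $e_3\ne e_2$ with $f(e_3)\ne0$, and $e_3\ne e_1$ because
$T_1\cap T_2=e_2$. The pairs $e_1,e_2,e_3$ are loose at time $p$, and hence at
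time $p_3$. The set $T_1\cup T_2$ now contradicts
Lemma~\ref{lem:loose}\ref{loose:four}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:threshold} and~\ref{thm:hitting}]
By Lemmas~\ref{lem:sub} and~\ref{lem:super}, whp $\cH_p$ is hom-connected
exactly when $p\ge p_M$. This is the first assertion of
Theorem~\ref{thm:hitting}, and with Corollary~\ref{cor:location} it gives
Theorem~\ref{thm:threshold}. The number of faces of $\cH_{p_\pm}$ is binomial
with variance $O(n^2\log n)$, so whp it equals
\[
\binom n3p_\pm+o(n^2)
=\frac{n^2}{6}\left(\log n+\frac12\log\log n\pm\omega+o(1)\right).
\]
By Corollary~\ref{cor:location}, whp $m_M$ lies between these two numbers. As
$\omega\to\infty$ may grow arbitrarily slowly, the estimate for $m_M$ follows.
\end{proof}

\section{Concluding remarks}

\subsection{Integer coefficients}

Since we never count cocycles, the size of the coefficient group matters very
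little. In fact Theorems~\ref{thm:threshold} and~\ref{thm:hitting} hold for
homology over $\ZZ$ after one change. We claim no novelty for this statement,
as cohomology over an arbitrary abelian group is treated in~\cite{CDKS2}.

The subcritical case carries over, because $H_1(\cH_p;\ZZ)=0$ implies
$H_1(\cH_p;\FF_2)=0$. For the supercritical case, use oriented boundaries and
integer combinations in the definition of a spanned triple. We bound the number
$k$ of faces that are not spanned by Hadamard's inequality, as in the torsion
estimate of~\cite{HKP}. Let $r\le\binom n2$ be the rank of their boundaries,
and choose $r$ linearly independent ones. These generate a lattice of covolume
at most $3^{r/2}$. Adding any of the other $k-r$ boundaries in turn strictly
enlarges the lattice within the same real subspace, and so at least halves its
covolume. A lattice of integer vectors has covolume at least $1$. Thus
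$2^{k-r}\le3^{r/2}$ and $k\le2\binom n2$, which is enough for
Lemma~\ref{lem:dense}\ref{dense:size}.

Now let $f$ be an antisymmetric cocycle with values in any abelian group $A$.
As before, it is equivalent to one that vanishes on $G$. For that cocycle the
proof of Lemma~\ref{lem:correct} gives $f(x,z)=g(x)$ on $C_x$, and
$f(x,y)=g(x)-g(y)$ on anchored pairs. The proof of Lemma~\ref{lem:super} uses
only that no face has exactly one edge of non-zero value. Hence whp
$H^1(\cH_p;A)=0$ for all $p\ge p_M$ and all $A$ simultaneously. Since
$H^1(\cH_p;A)\cong\operatorname{Hom}(H_1(\cH_p;\ZZ),A)$, the choice
$A=H_1(\cH_p;\ZZ)$ shows that this group is trivial.

\subsection{Higher dimension}

We have treated only $2$-complexes. It would be interesting to know whether
anchor sets also give short proofs of the higher-dimensional hitting time
theorems of~\cite{CDKS1,CDKS2}.

\end{document}
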